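# A short proof of the sample complexity of posted pricing for welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Kesselheim, Ma and Singla proved that $O(\varepsilon^{-2}\log^2(1/\delta))$ samples suffice to learn posted prices with near-optimal welfare, for any number of independent buyers. We prove their theorem by a single backward induction followed by Markov's inequality. The proof analyzes the same algorithm and gives the stronger bound $16\,\varepsilon^{-2}\ln(4/\delta)$, which is optimal up to a constant factor.

## 1. The problem and the result

One item is offered to buyers $1,\dots,n$ in order. Their values $V_i\in[0,1]$ are independent, with unknown distributions $D_i$. The seller fixes prices $\pi_1,\dots,\pi_n\in[0,1]$, and the first buyer with $V_i\ge\pi_i$ takes the item. The *welfare* of the prices is the expected value of that buyer, counting $0$ if nobody buys. Let $\mathrm{OPT}$ be the largest welfare of any prices.

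The seller sees $T$ independent samples $(V_1^t,\dots,V_n^t)$, $t=1,\dots,T$, from $D_1\times\dots\times D_n$. *Empirical backward induction* computes

$$
x_{n+1}=0,\qquad x_i=\frac1T\sum_{t=1}^T\max\{V_i^t,\,x_{i+1}\}\quad(i=n,\dots,1),
$$

and posts the prices $\pi_i=x_{i+1}$. Every $x_i$ lies in $[0,1]$. Let $\mathrm{ALG}$ be the welfare of these prices under the true distributions. It is a function of the samples.

**Theorem 1.** *For all $n,T\ge1$, all distributions $D_1,\dots,D_n$ on $[0,1]$, and all $\varepsilon\in(0,1)$,*

$$
\Pr[\mathrm{OPT}-\mathrm{ALG}\ge\varepsilon]\le 4e^{-T\varepsilon^2/16}.
$$

*In particular, for any $\delta\in(0,1)$, if $T\ge16\,\varepsilon^{-2}\ln(4/\delta)$ then $\mathrm{ALG}\ge\mathrm{OPT}-\varepsilon$ with probability at least $1-\delta$.*

### Previous results

Guo, Huang, Tang and Zhang [2] showed that $\tilde O(n/\varepsilon^2)$ samples suffice. Jin, Kesselheim, Ma and Singla [3] removed the dependence on $n$. Their main theorem [3, Theorem 1] is the guarantee above, for the same algorithm, under the condition

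$$
T\ge 25\,\varepsilon^{-2}\ln^2(2e/\delta).
$$

Theirs is the only earlier proof of a bound independent of $n$ that I know of. Their paper also treats revenue and correlated values, which are not considered here.

More recently, Wang [7, Lemma 6.5] used moment generating functions to prove a concentration bound for policies computed backward from samples, allowing a different number of samples for each buyer. Specialized to the present problem, the lemma as stated gives $O(\varepsilon^{-2}\log(n/\delta))$ samples, which depends on $n$.

### What is new

The main contribution is the proof in Section 2. The only probability inequality it quotes is Markov's. It needs no partial sums of errors, no maximal inequality, no Freedman inequality, and no tail bound for conditional variances. Section 3 compares it with the proof in [3].

The sample bound is also smaller than that of [3] for every $\varepsilon,\delta\in(0,1)$, and it saves a factor of order $\log(1/\delta)$. The same order could be obtained from [3] by standard confidence boosting, that is, by repeating the algorithm and selecting the best output on fresh samples. That route changes the algorithm and still needs the proof in [3]. Theorem 1 shows that the unmodified algorithm already has the optimal order.

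## 2. Proof of Theorem 1

Suppose the item is unsold when buyer $i$ arrives. Let $r_i$ be the optimal welfare from that point, and let $u_i$ be the true welfare of the learned prices from that point. Then $r_{n+1}=u_{n+1}=0$ and

$$
r_i=\int\max\{v,r_{i+1}\}\,dD_i(v),\qquad
u_i=\int\big(v\,\mathbf 1_{v\ge x_{i+1}}+u_{i+1}\mathbf 1_{v<x_{i+1}}\big)\,dD_i(v).
$$

The first recursion holds because selling yields $v$, continuing yields at best $r_{i+1}$, and the price $r_{i+1}$ selects the larger of the two. We have $\mathrm{OPT}=r_1$ and $\mathrm{ALG}=u_1$.

**Let $w$ be either of the sequences $r$ and $u$.** We show that $x_1$ is close to $w_1$.

Write $\mathbb E_i$ for expectation conditional on the samples of buyers $i+1,\dots,n$. Under this conditioning, $x_{i+1}$, $w_{i+1}$ and $w_i$ are constants, and $V_i^1,\dots,V_i^T$ are still independent draws from $D_i$. Put

$$
m_i=\mathbb E_i\,x_i=\int\max\{v,x_{i+1}\}\,dD_i(v).
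$$

**Step 1: without sampling noise, the error does not grow.** We claim that

$$
|m_i-w_i|\le|x_{i+1}-w_{i+1}|. \tag{1}
$$

For $w=r$, this holds because $\max\{v,\cdot\}$ is 1-Lipschitz. For $w=u$, it holds because $m_i-u_i=D_i\big([0,x_{i+1})\big)\cdot(x_{i+1}-u_{i+1})$.

**Step 2: the increase of $x$ pays for the noise.** Let $|s|\le\frac12$. Then $\ln(1+s)\ge s-s^2$, since the difference vanishes at $0$ and has derivative $s(1+2s)/(1+s)$. Also $(1+s)^y\le1+sy$ for $y\in[0,1]$, by convexity in $y$. So every random variable $Y\in[0,1]$ satisfies

$$
\mathbb E\,e^{(s-s^2)Y}\le\mathbb E\,(1+s)^Y\le1+s\,\mathbb EY\le e^{s\,\mathbb EY}.
$$

Under $\mathbb E_i$, the quantity $T(x_i-x_{i+1})=\sum_t\max\{V_i^t-x_{i+1},0\}$ is a sum of $T$ independent such variables, each with mean $m_i-x_{i+1}$. Hence

$$
\mathbb E_i\,e^{(s-s^2)T(x_i-x_{i+1})}\le e^{sT(m_i-x_{i+1})}.
$$

Multiplying by the constant $e^{(s-s^2)Tx_{i+1}-sTw_i}$ gives

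$$
\mathbb E_i\big[e^{-s^2Tx_i}\,e^{sT(x_i-w_i)}\big]\le e^{-s^2Tx_{i+1}}\,e^{sT(m_i-w_i)}. \tag{2}
$$

**Step 3: induction.** Define

$$
\Phi_i=e^{-s^2Tx_i}\cosh\big(sT(x_i-w_i)\big).
$$

Average (2) for $s$ and $-s$. Then use (1) and the fact that $\cosh z$ increases with $|z|$:

$$
\mathbb E_i\,\Phi_i\le e^{-s^2Tx_{i+1}}\cosh\big(sT(m_i-w_i)\big)\le\Phi_{i+1}.
$$

Since $\Phi_{n+1}=1$, it follows that

$$
\mathbb E\,\Phi_1\le1. \tag{3}
$$

Now take $s=\varepsilon/4$. Because $x_1\le1$ and $\cosh z\ge\frac12e^{|z|}$, the event $|x_1-w_1|\ge\varepsilon/2$ implies

$$
\Phi_1\ge\tfrac12e^{sT\varepsilon/2-s^2T}=\tfrac12e^{T\varepsilon^2/16}.
$$

By (3) and Markov's inequality, this event has probability at most $2e^{-T\varepsilon^2/16}$. If $r_1-u_1\ge\varepsilon$, then the event occurs for $w=r$ or for $w=u$. Adding the two probabilities proves the theorem. $\blacksquare$

## 3. Comparison with the earlier proof, and credit

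Three ideas come from [3]: comparing both $r$ and $u$ with the estimate $x$, revealing the samples from the last buyer to the first, and charging the noise to the increments of $x$, which sum to at most $1$. The table shows what replaces the rest of their argument.

| Proof in [3] | Proof here |
|---|---|
| Two first-crossing arguments bound the loss by a maximum of partial sums of errors (Lemmas 1 and 2). | The one-step inequality (1). |
| Freedman's inequality, applied to a martingale with $nT$ increments, bounds that maximum (Lemmas 3 and 4). | The one-step inequality (2), and Markov's inequality for $\Phi_1$. |
| A second concentration argument bounds the sum of conditional variances (Lemma 5). This costs the extra $\log(1/\delta)$. | The deterministic bound $x_1\le1$. |

The savings come from the two factors of $\Phi_i$.

- **The hyperbolic cosine.** A noiseless step shrinks the error by an amount that depends on the data. This can increase a one-sided exponential of the error, but it cannot increase its hyperbolic cosine. So there is no need to track where the error changes sign, and no maximum over buyers appears.
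- **The factor $e^{-s^2Tx_i}$.** It charges the noise to the realized increments of $x$ rather than to their conditional means. The realized increments telescope, so their sum needs no tail bound.

The individual devices are classical. Hyperbolic cosine potentials were used by Spencer [6] and Pinelis [5]. The inequality $\ln(1+s)\ge s-s^2$ is used to obtain second-order bounds by Cesa-Bianchi, Mansour and Stoltz [1]. Concentration for martingale noise interleaved with predictable contractions is also studied by Mayo [4, Section 4.2], using a Hilbert space dilation, in work on linear bandits. Section 2 does not rely on any result from these papers.

## 4. Complements

Nothing in this section is needed for Theorem 1.

### The loss scales with the optimum

Keeping $x_1$ in (3), instead of bounding it by $1$, gives a sharper bound.

**Corollary 2.** *For every $\delta\in(0,1)$, with probability at least $1-\delta$,*

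$$
\mathrm{OPT}-\mathrm{ALG}\le4\sqrt{\mathrm{OPT}\cdot\ln(4/\delta)/T}.
$$

*Proof.* The case $r_1=0$ is trivial. Otherwise let $s=\sqrt{\ln(4/\delta)/(Tr_1)}$, which does not depend on the samples. The claim is that $u_1\ge(1-4s)r_1$, so we may assume $s<1/4$.

By (3) and Markov's inequality, with probability at least $1-\delta$ we have $\Phi_1\le2/\delta$ for both choices of $w$. Then $\cosh z\ge\frac12e^{|z|}$ gives

$$
|x_1-w_1|\le sx_1+\frac{\ln(4/\delta)}{sT}=s(x_1+r_1).
$$

For $w=r$, this yields $x_1\ge\frac{1-s}{1+s}\,r_1\ge(1-2s)r_1$. For $w=u$, it then yields $u_1\ge(1-s)x_1-sr_1\ge(1-4s)r_1$. $\blacksquare$

### Theorem 1 is optimal up to a constant

The following is the standard two-point argument, applied to the two-buyer instance that also appears in [3, Section 3.2].

**Proposition 3.** *Let $n\ge2$ and $0<\varepsilon,\delta\le1/8$. Suppose a possibly randomized algorithm uses $T$ samples and, for every product distribution, returns prices of welfare at least $\mathrm{OPT}-\varepsilon$ with probability at least $1-\delta$. Then*

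$$
T\ge\frac{1}{20\,\varepsilon^2}\ln\frac1{4\delta}.
$$

*Proof.* Let $V_1=\frac12$, let $V_2$ be Bernoulli with mean $\frac12\pm2\varepsilon$, and let all later values be $0$. In the $+$ instance, any prices with $\pi_1\le\frac12$ lose $2\varepsilon$. In the $-$ instance, any prices with $\pi_1>\frac12$ lose at least $2\varepsilon$.

Let $P_\pm$ be the two laws of buyer 2's samples $z\in\{0,1\}^T$. Let $a(z)$ be the probability that the algorithm chooses $\pi_1\le\frac12$ on seeing $z$. Then $\sum_z aP_+\le\delta$ and $\sum_z(1-a)P_-\le\delta$. Applying Cauchy–Schwarz to each of the last two sums below,

$$
(1-16\varepsilon^2)^{T/2}=\sum_z\sqrt{P_+P_-}
=\sum_z\sqrt{aP_+\cdot aP_-}+\sum_z\sqrt{(1-a)P_+\cdot(1-a)P_-}\le2\sqrt\delta .
$$

The inequality $\ln(1+s)\ge s-s^2$ at $s=-16\varepsilon^2\ge-\frac14$ gives $\ln(1-16\varepsilon^2)\ge-20\varepsilon^2$. Hence $e^{-20\varepsilon^2T}\le4\delta$, which is the claim. $\blacksquare$

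Thus for $n\ge2$ and $\varepsilon,\delta\le1/8$, the sample complexity is $\Theta(\varepsilon^{-2}\log(1/\delta))$, and empirical backward induction attains it.
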